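\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\AAA}{\mathrm{A}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\RB}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
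\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hS}{\widehat{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Singular commutators]{Singular commutators in finite groups and a conjecture of Guralnick and Robinson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $x$ be an element of a finite group $G$ such that each commutator $[x,g]$ is trivial or has order divisible by $p$. Assume that $p\geq 7$ or that $x$ has odd order. We show that the $\ell$-part of $x$ lies in $\mathbf{O}_{\{p,\ell\}}(G)$ for every prime $\ell$. In particular, the $p$-part of $x$ lies in $\mathbf{O}_p(G)$ and the normal closure of $x$ is solvable. This proves a conjecture of Guralnick and Robinson and strengthens a theorem of Tong-Viet. The conclusion is best possible modulo $\mathbf{O}_p(G)$, and for each of the primes $2$, $3$ and $5$ there is an example in which the normal closure is not solvable.
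\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group, let $x\in G$ and let $p$ be a prime. This paper concerns what the orders of the commutators $[x,g]=x^{-1}x^g$ reveal about the normal closure $\la x^G\ra$. An element is \emph{$p$-singular} if $p$ divides its order, and a \emph{$p'$-element} otherwise. For a set of primes $\pi$, we write $\OB_\pi(G)$ for the largest normal $\pi$-subgroup of $G$.

By the Baer--Suzuki theorem \cite{Baer,Suzuki}, an element lies in $\OB_p(G)$ as soon as it generates a $p$-group with each of its conjugates. Guralnick and Robinson \cite[Theorem A]{GR}, for $x$ of order $p$, and Guralnick and Malle \cite[Theorem 1.4]{GM}, for any $p$-element $x$, showed that it is enough for all the commutators $[x,g]$ to be $p$-elements. Tong-Viet \cite[Theorem 1.1]{TV} then removed the restriction on $x$. He proved that these commutators are all $p$-elements exactly when $x$ is central modulo $\OB_p(G)$.

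We study the following much weaker condition on the pair $(G,x)$:
\begin{equation}\tag{$*$}\label{star}
\text{for each $g\in G$, the commutator $[x,g]$ is trivial or $p$-singular.}
\end{equation}
A conjecture going back to Guralnick and Robinson \cite{GR} asserts that an element of order $p$ satisfying \eqref{star} lies in $\OB_p(G)$; see \cite[Conjecture 2]{GTT} and \cite[Remark 1.3]{TV}. It was known for $p=2$, for groups with cyclic Sylow $p$-subgroups \cite[Theorem 2.1]{GR}, and when $\OB_p(G)$ is abelian \cite[Theorem 6.2]{GTT}. It is also known that no nontrivial element of an almost simple group satisfies \eqref{star} \cite[Theorem 1.2]{TV}. The difficulty with general groups is that \eqref{star} does not pass to $G/\OB_p(G)$.

In our main result, $x_\ell$ denotes the $\ell$-part of $x$.

\begin{thm}\label{th:main}
Let $G$ be a finite group, let $x\in G$ and let $p$ be an odd prime. Assume that $p\geq 7$ or that $x$ has odd order. If $[x,g]$ is trivial or $p$-singular for every $g\in G$, then
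\[x_\ell\in \OB_{\{p,\ell\}}(G)\quad\text{for every prime $\ell$.}\]
In particular, $x_p\in\OB_p(G)$ and $\la x^G\ra$ is solvable.
\end{thm}

The conjecture follows, and for odd $p$ it holds for $p$-elements of any order. This extension fails for $p=2$, as the elements of order $8$ in $\GL_2(3)$ show \cite{GTT}.

\begin{cor}\label{cor:GR}
Let $x$ be a $p$-element of a finite group $G$, with $x^2=1$ if $p=2$. Then $x\in\OB_p(G)$ if and only if $[x,g]$ is trivial or $p$-singular for every $g\in G$.
\end{cor}

We also reach the conclusion of Tong-Viet's theorem from a weaker hypothesis.

\begin{cor}\label{cor:central}
Let $G$ be a finite group, let $x\in G$ and let $p$ be an odd prime. Assume that $p\geq 7$ or that $x$ has odd order. Then $x$ is central modulo $\OB_p(G)$ if and only if \eqref{star} holds and the $p'$-part $x_{p'}$ commutes with none of its other conjugates. If $x$ is a $p$-element or a $p'$-element, then \eqref{star} alone suffices.
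\end{cor}

For these $p$ and $x$, this contains \cite[Theorem 1.1]{TV}. Indeed, if all $[x,g]$ are $p$-elements, then $x_p\in\OB_p(G)$ by Theorem \ref{th:main}. Hence all $[x_{p'},g]$ are $p$-elements, and $x_{p'}$ commutes with no other conjugate.

The next result shows that the conclusion of Theorem \ref{th:main} cannot be improved modulo $\OB_p(G)$, and that \eqref{star} forces $\la x^G\ra$ to be solvable precisely for the primes $p\geq 7$.

\begin{thm}\label{th:sharp}
Let $p$ be a prime.
\begin{enumerate}[{\rm(i)}]
\item Let $H$ be a finite group and let $h\in H$ satisfy $h_\ell\in\OB_{\{p,\ell\}}(H)$ for every prime $\ell$. Then there are a finite group $G=V\rtimes H$, with $V$ an elementary abelian $p$-group, and an element $x\in Vh$ satisfying \eqref{star}.
\item If $p\in\{2,3,5\}$, then there is a pair $(G,x)$ satisfying \eqref{star} with $\la x^G\ra$ nonsolvable.
\end{enumerate}
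\end{thm}

The main new tool is a way of lifting commutators of $p'$-order from a quotient. Let $H$ be a finite group and let $h,k\in H$. We call the pair $(h,k)$ \emph{liftable} in $H$ if $[\tilde h,\tilde k]$ is a $p'$-element whenever $\widetilde H$ is a finite central extension of $H$ with kernel a $p$-group and $\tilde h,\tilde k$ are preimages of $h,k$.

\begin{thm}\label{th:lift}
Let $p$ be an odd prime, let $N$ be a solvable normal subgroup of a finite group $G$ and let $x\in G$. Put $H=G/N$ and $h=xN$. If $(h,k)$ is liftable in $H$ and $H=\la h,h^k\ra$, then there is $g\in G$ such that $gN=k$ and $[x,g]$ is a $p'$-element.
\end{thm}

This is proved by a parity argument with characters, without the classification of finite simple groups. It reduces Theorem \ref{th:main} to a generation problem in almost simple groups, for which we do use the classification.

\begin{rem}
We add two comments on these results.
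\begin{enumerate}[{\rm(i)}]
\item Liftability is a variant of the lifting invariant of Serre and Fried \cite{Serre,Fried}. Guralnick and Tiep \cite{GT1} used the structure constant formula for the related problem of lifting triples of elements with product $1$.
\item Let $p\in\{3,5\}$ and let $x$ have even order. The conclusion of Theorem \ref{th:main} still holds if $\la x^G\ra$ is solvable (Lemma \ref{lem:solvable}). In general it fails for $\ell=2$, and we leave open whether it holds for odd $\ell$.
\end{enumerate}
\end{rem}

Section \ref{sec2} collects background on characters and groups of Lie type. Theorem \ref{th:lift} is proved in Section \ref{sec3}, and almost simple groups are treated in Section \ref{sec4}. The remaining proofs are in Section \ref{sec5}.

\medskip

We use the notation of \cite{Isaacs} for characters and, for the most part, that of \cite{ATLAS} for simple groups. The Fitting subgroup and the solvable radical of $G$ are $\FB(G)$ and $\RB(G)$. The order of $x$ is $o(x)$. The sets of primes dividing an integer $n$, $|G|$ and $o(x)$ are $\pi(n)$, $\pi(G)$ and $\pi(x)$.

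\section{Preliminaries}\label{sec2}

Let $N\unlhd G$. For $b\in G$ put $\Sigma(b)=\sum_{u\in N}b^u\in\mathbb{C}G$. This element commutes with $\mathbb{C}N$ and is supported on $bN$. If $e_\theta$ is the central idempotent of $\theta\in\Irr(N)$, then $\Sigma(b)e_\theta=e_\theta\Sigma(b)=\Sigma(b)e_{\theta^b}$. Hence
\begin{equation}\label{eq:zero}
\Sigma(b)e_\theta=0\quad\text{unless }\theta^b=\theta.
\end{equation}
If $\rho$ is a representation of $G$ whose character $\chi$ extends $\theta$, then Schur's lemma gives
\begin{equation}\label{eq:scalar}
\rho(\Sigma(b))=\frac{|N|\chi(b)}{\theta(1)}\,I.
\end{equation}

\begin{lem}\label{lem:count}
Let $h$ be an automorphism of a finite group $N$ and let $y\in N$. Put
\[\Phi(y)=\sum_{\theta}\frac{|\widehat\theta(h)|^2\,\theta(y^{-1})}{\theta(1)},\]
where $\theta$ runs over the $h$-invariant members of $\Irr(N)$ and $\widehat\theta$ extends $\theta$ to $N\rtimes\la h\ra$. Then $\Phi(1)=|\CB_N(h)|$. If $\Phi(y)\neq0$, then $y$ is conjugate to $[h,g]$ for some $g\in N$.
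\end{lem}

\begin{proof}
By \eqref{eq:zero} and \eqref{eq:scalar}, $\Sigma(h^{-1})\Sigma(h)=\sum_\theta |N|^2|\widehat\theta(h)|^2\theta(1)^{-2}e_\theta$. So $|N|\Phi(y)$ is the number of pairs $(u,v)\in N^2$ with $y=(h^{-1})^uh^v=[h,vu^{-1}]^u$.
\end{proof}

For the rest of this section, $S=\hS/\ZB(\hS)$ is a simple group of Lie type over a field of size $q=r^f$, with $r$ prime. Here $\hS=\bG^F$, where $\bG$ is a simple simply connected algebraic group and $F$ is a Steinberg endomorphism. We regard $\AAA_5$, $\AAA_6$ and $\PSL_3(2)$ as $\PSL_2(5)$, $\PSL_2(9)$ and $\PSL_2(7)$, and we treat the Tits group as sporadic. Automorphisms of $S$ are identified with their lifts to $\hS$.

The next lemma is a form of Gow's theorem \cite{Gow}, as extended to automorphisms by Guralnick and Tiep \cite{GT2}. The proof follows Gow's argument.

\begin{lem}\label{lem:gow}
Let $h\in\Aut(S)$. Suppose that $h$ normalizes no proper parabolic subgroup, or that $S=\PSL_2(q)$ and $h$ normalizes exactly two Borel subgroups. Then every noncentral semisimple $y\in\hS$ is conjugate to $[h,g]$ for some $g\in\hS$.
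\end{lem}

\begin{proof}
Let $K$ be the class of $y^{-1}$ and put $\omega_\theta=|K|\theta(y^{-1})/\theta(1)$, so that $|K|\Phi(y)=\sum_\theta|\widehat\theta(h)|^2\omega_\theta$. We work modulo a maximal ideal containing $r$ in the ring of algebraic integers. Note that $r$ divides $|K|$.

By \cite{Humphreys}, each $\theta$ other than the Steinberg character $\mathrm{St}$ lies in an $r$-block of maximal defect. Such a block contains a character $\theta_0$ of $r'$-degree, so $\omega_\theta\equiv\omega_{\theta_0}\equiv0$. On the other hand, $\omega_{\mathrm{St}}=\pm|K|_{r'}$. The reduced homology of the building affords an extension of $\mathrm{St}$. By the Hopf trace formula, its value at $h$ is, up to sign, the reduced Euler characteristic of the poset of $h$-invariant proper parabolic subgroups. This is $\pm1$ by hypothesis. Hence $\Phi(y)\neq0$.
\end{proof}

We use Shintani descent in the following form.

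\begin{lem}\label{lem:descent}
Let $h\in\Aut(S)$. There is a group $A=\la a\ra\times\la F_1\ra$ of abstract automorphisms of $\bG$, where $a$ is an algebraic automorphism of finite order and $F_1$ is a Steinberg endomorphism, with the following properties: $F\in\la a\ra F_1^m$ for some $m\geq1$, and restriction to $\hS$ maps $A$ onto $\la h\ra$ with kernel $\la F\ra$. In particular,
\[o(h)=m\,o(a)\quad\text{and}\quad \CB_{\hS}(h)=\CB_{\bG}(a)^{F_1}.\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by the bijective endomorphisms of $\bG$. The algebraic automorphisms form a normal subgroup $\Gamma_0$ with infinite cyclic quotient, and restriction gives $\CB_\Gamma(F)/\la F\ra\cong\Aut(S)$; see \cite[Section 1.15 and Theorem 2.5.4]{GLS3}. The preimage $A$ of $\la h\ra$ is abelian. The group $A\cap\Gamma_0$ embeds in $\la h\ra$, so it is cyclic, say $\la a\ra$. Now take $F_1$ to generate $A$ modulo $\la a\ra$, in such a way that $F$ is a positive power of $F_1$ modulo $\la a\ra$.
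\end{proof}

We identify $a$ with its image in $\la h\ra$, and we write $q_1=q^{1/m}$.

\begin{lem}\label{lem:BT}\emph{(\cite[Sections 2.6 and 3.1]{GLS3}).}
An automorphism of $S$ which normalizes a nontrivial $r$-subgroup of $S$ normalizes a proper parabolic subgroup. If $V$ is the unipotent radical of a proper parabolic subgroup, then $\CB_{\Aut(S)}(V)$ is an $r$-group.
\end{lem}

Finally, if $r$ is odd and $e\geq3$, then by \cite{Zsigmondy} there is a prime $s_e$ modulo which $r$ has order $e$. Note that $s_e>e$.

\section{Lifting commutators}\label{sec3}

Throughout this section, $p$ is an odd prime.

\begin{lem}\label{lem:easy}
Let $H$ be a finite group and let $h,k\in H$. If $\la k,k^h\ra$ is a $p'$-group, then $(h,k)$ is liftable in $H$.
\end{lem}

\begin{proof}
In a central extension with kernel a $p$-group $Z$, the preimage of $\la k,k^h\ra$ is $Q\times Z$ for a $p'$-group $Q$. We may choose $\tilde k\in Q$. Its conjugate by $\tilde h$ is a $p'$-element of $Q\times Z$, so it lies in $Q$. Thus $[\tilde h,\tilde k]\in Q$.
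\end{proof}

The following lemma is the key step.

\begin{lem}\label{lem:parity}
Theorem \ref{th:lift} holds when $N$ is a $p$-group.
\end{lem}

\begin{proof}
Fix $g\in G$ with $gN=k$ and let $y$ be the $p'$-part of $[x,g]$. As $[h,k]$ is a $p'$-element, $[x,g]y^{-1}\in N$. Therefore
\[\zeta=\Sigma(x^{-1})\Sigma(x^g)\Sigma(y^{-1})\]
lies in $\mathbb{C}N$. The coefficient of $1$ in $\zeta$ is the number $\nu$ of triples $(u,v,w)\in N^3$ with $(x^{-1})^ux^{gv}=y^w$. For any such triple, $[x,gvu^{-1}]$ is conjugate to $y$. So it suffices to show that
\[\nu=\frac1{|N|}\sum_{\theta\in\Irr(N)}\theta(1)\theta(\zeta)\]
is nonzero. Since $G=N\la x,x^g\ra$, \eqref{eq:zero} gives $\theta(\zeta)=0$ unless $\theta$ is $G$-invariant.

Let $\theta$ be $G$-invariant, afforded by $\rho:N\to\GL_n(\mathbb{C})$. Define
\[\widetilde G=\{(b,B)\in G\times\GL_n(\mathbb{C}) : (\det B)^{|N|}=1,\ B^{-1}\rho(u)B=\rho(u^b)\text{ for all }u\in N\}.\]
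This group maps onto $G$. By Schur's lemma the kernel $Z$ is central of order $n|N|$, a power of $p$. We identify $N$ with the normal subgroup $\{(u,\rho(u)):u\in N\}$ of $\widetilde G$. Then $\widetilde G/N$ is a central extension of $H$ with kernel isomorphic to $Z$, and $\chi(b,B)=\operatorname{tr}B$ is a character of $\widetilde G$ extending $\theta$.

Choose preimages $\tilde x,\tilde g$ of $x,g$, and let $\tilde y$ be the $p'$-part of $[\tilde x,\tilde g]$. Then $\tilde y$ maps to $y$. Because $(h,k)$ is liftable, $[\tilde x,\tilde g]\tilde y^{-1}\in N$. So $\Sigma(\tilde x^{-1})\Sigma(\tilde x^{\tilde g})\Sigma(\tilde y^{-1})$ lies in $\mathbb{C}N$ and maps to $\zeta$, and hence it equals $\zeta$. By \eqref{eq:scalar},
\begin{equation}\label{eq:ctheta}
\theta(1)\theta(\zeta)=|N|^3\frac{c_\theta}{\theta(1)},\qquad\text{where } c_\theta=|\chi(\tilde x)|^2\chi(\tilde y^{-1}).
\end{equation}

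The restriction of $\chi$ to $N\la\tilde y\ra$ is the unique extension of $\theta$ whose determinant has $p$-power order \cite[Corollary 8.16]{Isaacs}. It is therefore fixed by every Galois automorphism that fixes the $p$-power roots of unity. Since $\chi(\tilde y^{-1})$ is a sum of roots of unity of $p'$-order, it is rational. Thus $c_\theta$ is a real algebraic integer. As $\zeta$ has rational coefficients, \eqref{eq:ctheta} gives $c_{\overline\theta}=\overline{c_\theta}=c_\theta$.

Since $|N|$ is odd, $1_N$ is the only real irreducible character of $N$, and $c_{1_N}=1$. Pairing each of the other invariant characters with its complex conjugate, we obtain
\[\nu=|N|^2\sum_\theta\frac{c_\theta}{\theta(1)}=|N|^2+2\alpha\]
for some algebraic integer $\alpha$. Hence $\nu$ is odd, and in particular nonzero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lift}}]
We prove by induction on $|N|$ the stronger statement that $k$ has a preimage $g$ such that $g\in\la x,x^g\ra$ and $(x,g)$ is liftable in $\la x,x^g\ra$. This is clear if $N=1$. Otherwise let $N_0\leq N$ be a minimal normal subgroup of $G$. Induction gives a suitable preimage $g_0N_0$ of $k$ in $G/N_0$. Replacing $(G,N,k)$ by $(N_0\la x,x^{g_0}\ra,N_0,g_0N_0)$, we may assume that $N$ is a $p$-group or a $p'$-group. Passing to a subgroup, we may also assume that no proper subgroup of $G$ containing $x$ maps onto $H$. Then $G=\la x,x^g\ra$ for every preimage $g$ of $k$, and we need one such $g$ with $(x,g)$ liftable in $G$.

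Suppose that $N$ is a $p'$-group, and let $\widetilde G$ be a central extension of $G$ with kernel a $p$-group $Z$. The preimage of $N$ is $N_1\times Z$ with $N_1\cong N$, and $\widetilde G/N_1$ is a central extension of $H$. So $[\tilde x,\tilde g]$ is a $p'$-element modulo $N_1$, and hence a $p'$-element. Thus any $g$ will do.

Suppose that $N$ is a $p$-group and that no preimage $g$ works. For each $g$ choose a central extension of $G$ which shows this, and let $\widetilde G$ be the fibre product of these extensions over $G$. The kernel of $\widetilde G\to H$ is a $p$-group, and $[\tilde x,\tilde g]$ is $p$-singular for every preimage $\tilde g\in\widetilde G$ of $k$. This contradicts Lemma \ref{lem:parity}.
\end{proof}

\begin{lem}\label{lem:solvable}
If $(G,x)$ satisfies \eqref{star} and $x\in\RB(G)$, then $x_\ell\in\OB_{\{p,\ell\}}(G)$ for every prime $\ell$.
\end{lem}

\begin{proof}
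Replacing $G$ by $\RB(G)$, we may assume that $G$ is solvable. Let $\overline G=G/\OB_{\{p,\ell\}}(G)$ and suppose that $\overline{x}_\ell\neq1$. The group $\FB(\overline G)$ has order prime to $p\ell$ and contains its centralizer. By coprime action, $\overline x_\ell$ acts nontrivially on some factor $V=Y_1/Y_2$ of an $\la\overline x\ra$-composition series of $\FB(\overline G)$.

Let $H=Y_1\la\overline x\ra/Y_2=V\la h\ra$, where $h$ is the image of $x$, and let $1\neq k\in V$. As $V$ is a nontrivial irreducible $\la h\ra$-module, $[h,k]\neq1$ and $H=\la h,h^k\ra$. By Lemma \ref{lem:easy}, $(h,k)$ is liftable. Now $H$ is a quotient of a solvable subgroup of $G$ containing $x$, so Theorem \ref{th:lift} yields a nontrivial $p'$-element $[x,g]$. This contradicts \eqref{star}.
\end{proof}

\section{Almost simple groups}\label{sec4}

This section is devoted to the following theorem.

\begin{thm}\label{th:almost-simple}
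Let $p$ be an odd prime and let $H=S\la h\ra$ be almost simple with socle $S$, where $h\neq1$. Assume that $p\geq7$ or that $h$ has odd order. Assume also that
\begin{equation}\label{eq:min}
h_\ell\in\OB_{\{p,\ell\}}(M)\quad\text{for all primes $\ell$ and all subgroups $M<H$ containing $h$.}
\end{equation}
Then there is $g\in H$ such that $(h,g)$ is liftable in $H$ and $H=\la h,h^g\ra$.
\end{thm}

Until the end of the section, $(H,h)$ is a counterexample. Note that \eqref{eq:min} also holds for each conjugate of $h$. Put $\sigma=\pi(h)\cup\{p\}$. Let $E$ be the quotient of the universal covering group of $S$ by the $p'$-part of its center, and let $z=|\ZB(E)|$. The element $h$ acts on $E$.

\begin{lem}\label{lem:tools}
The following hold.
\begin{enumerate}
\item[{\rm(P1)}] If $Y<S$ is $h$-invariant, then $[Y,h_\ell]$ is a $\{p,\ell\}$-group for every prime $\ell$. Consequently, $[Y,h]$ is solvable, and it has odd order if $h$ does. If $Y$ is a central product of quasisimple groups, then $h$ centralizes $Y$. Also, $h_2$ centralizes each $h$-invariant section of $Y$ which is a $\{3,5\}$-group.
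\item[{\rm(P2)}] If $(h,g)$ is liftable, then $\la h,h^g\ra$ is a solvable $\sigma$-group. This applies whenever $g$ is the image of some $e\in E$ such that $[h,e]$ is a $p'$-element.
\item[{\rm(P3)}] Every $\sigma'$-subgroup $Q$ of $S$ satisfies $|Q|\leq|\CB_E(h)|\leq z|\CB_S(h)|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (P1), apply \eqref{eq:min} to the proper subgroup $Y\la h\ra$. The consequences follow from Burnside's $p^aq^b$-theorem, since $[Y,h]$ is the product of the normal subgroups $[Y,h_\ell]$ of $Y$, and since $p\geq7$ if $h_2\neq1$.

In (P2), the subgroup $L=\la h,h^g\ra$ is proper. By \eqref{eq:min}, it is the product of the subgroups $\OB_{\{p,\ell\}}(L)$ with $\ell\in\pi(h)$, which gives the first assertion. The second holds because, for every central extension $\widetilde H$ of $H$ with kernel a $p$-group, the map $E\to S$ lifts to an $h$-equivariant homomorphism $E\to\widetilde H$.

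For (P3), lift the $p'$-group $Q$ isomorphically to $E$. In $E\rtimes\la h\ra$, the coset $hE$ contains $|E:\CB_E(h)|$ conjugates of $h$. If $|Q|>|\CB_E(h)|$, then two of them lie in the same left coset of $Q$. Hence some $[h,e]$ is conjugate to a nontrivial element of $Q$, contrary to (P2).
\end{proof}

\begin{lem}\label{lem:alt}
$S$ is not $\AAA_n$ with $n\geq7$.
\end{lem}

\begin{proof}
Suppose that it is, so that $h\in\SSS_n$. Assume first that $h$ is not an $n$-cycle, and let $\Delta$ be the complement of a shortest orbit. Then $|\Delta|\geq n/2$ and $h$ acts nontrivially on $\Delta$. By (P1), $\Alt(\Delta)$ is not simple, so $|\Delta|=4$. All orbits then have length at least $3$, so $h$ induces a $4$-cycle on $\Delta$. Now $[\Alt(\Delta),h_2]=\Alt(\Delta)$, contrary to (P1).

We may therefore take $h=(1,2,\dots,n)$. If $n=7$, then $h$ lies in a subgroup $\PSL_3(2)$, contrary to (P1). If $n\geq9$ is odd, let $g=(1,3)(5,7)$. Then $\la g,g^h\ra$ is a four-group, $[h,g]$ is an involution and $2\notin\sigma$. If $n$ is even, then $p\geq7$ and $H=\SSS_n$, and we let $g=(1,2)$. Then $\la g,g^h\ra\cong\SSS_3$, and $\la h,h^g\ra=\la h,(1,2,3)\ra=H$. In both cases Lemma \ref{lem:easy} and (P2) give a contradiction.
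\end{proof}

\begin{lem}\label{lem:sporadic}
$S$ is not a sporadic group or the Tits group.
\end{lem}

\begin{proof}
Suppose that it is. The facts about individual groups below are taken from \cite{ATLAS} and \cite[Table 5.3]{GLS3}.

We begin with an observation. If $h$ is an $\ell$-element, then $H$ cannot have two nonconjugate maximal subgroups $M_1,M_2$ of $\ell'$-index such that all $\ell$-elements of $\OB_{\{p,\ell\}}(M_i)$ lie in $\OB_\ell(M_i)$. For we may assume that both contain a Sylow $\ell$-subgroup $T$ containing $h$. Then \eqref{eq:min} gives $h^H\cap M_i=h^H\cap T$, and this set generates a nontrivial normal $\ell$-subgroup of $\la M_1,M_2\ra=H$.

Assume that $h$ centralizes an involution $t\in H$. As $|H:S|\leq2$, \eqref{eq:min} gives $h_{2'}\in\OB_{2'}(\CB_S(t))$. This group is trivial unless $S=\mathrm{He}$, $t\notin S$ and $\CB_S(t)\cong3.\SSS_7$. In that case $h$ centralizes $3.\AAA_7$ by (P1), and we may choose $t$ in $S$ instead. So $h$ is a $2$-element, and $p\geq7$. If $S\neq\mathrm{J}_1$, then $H$ has two nonconjugate maximal subgroups of odd index whose solvable radicals are $\{2,3,5\}$-groups, contrary to the observation. If $S=\mathrm{J}_1$, then $h$ lies in a subgroup $\PSL_2(11)$, contrary to (P1).

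Thus $|\CB_H(h)|$ is odd, so $H=S$ and $2\notin\sigma$. By (P3), $|S|_2\leq z|\CB_S(h)|$. The only classes with a centralizer of odd order which satisfy this inequality are the following.
\[
\begin{array}{c|ccccc}
S&\mathrm{J}_1&\mathrm{J}_1&\mathrm{J}_1&\mathrm{J}_3&\mathrm{He}\\ \hline
\text{class}&11A&15AB&19ABC&3B&7C\\
|\CB_S(h)|&11&15&19&243&1029
\end{array}
\]
The classes $11A$ and $3B$ meet subgroups $\PSL_2(11)$ and $\PSL_2(19)$ respectively, contrary to (P1). If $S=\mathrm{J}_1$ and $o(h)\in\{15,19\}$, then one of the subgroups $\mathrm{D}_{22}$ and $2^3{:}7$ is a $\sigma'$-group, contrary to (P3). For $\mathrm{He}$, the observation applies with $\ell=7$, $M_1=7^2{:}\SL_2(7)$ and $M_2=7^{1+2}{:}(\SSS_3\times3)$.
\end{proof}

From now on $S$ is of Lie type. We use the notation of Section \ref{sec2}, including $A$, $a$, $F_1$, $m$ and $q_1$. By \cite[Section 6.1]{GLS3}, $E$ is a quotient of $\hS$, and hence $|\CB_E(h)|\leq|\CB_{\hS}(h)|$, unless
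\begin{equation}\label{eq:exc}
p=3\quad\text{and}\quad S\in\{\PSL_2(9),\ \PSU_4(3),\ \Omega_7(3),\ \mathrm{G}_2(3)\}.
\end{equation}
We obtain two more tools.
\begin{enumerate}
\item[(P4)] \emph{If $h$ satisfies the hypothesis of Lemma \ref{lem:gow} and \eqref{eq:exc} does not hold, then $\pi(S)\subseteq\sigma\cup\{r\}$.}
\item[(P5)] \emph{If $h$ normalizes a proper parabolic subgroup, then $p=r$ or $h$ is an $r$-element. In particular, $h$ is then a $2$-element if $r=2$, and has odd order if $r=3$.}
\end{enumerate}
The first follows from Lemma \ref{lem:gow} and (P2). For the second, let $V$ be the unipotent radical and suppose that $r\notin\{p,\ell\}$. Then $[V,h_\ell]=1$ by (P1), so $h_\ell=1$ by Lemma \ref{lem:BT}.

\begin{lem}\label{lem:L2}
$S$ is not $\PSL_2(q)$.
\end{lem}

\begin{proof}
Suppose that it is, with $q\geq5$, and put $d=\gcd(2,q-1)$. If $q=9$ and $p=3$, then $h$ has odd order and lies in a subgroup $\AAA_5$, contrary to (P1). So $E=S$. We use Dickson's list of subgroups \cite[II.8.27]{Huppert}. In Cases 1--3 we have $m=1$, that is, $h\in\PGL_2(q)$.

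\smallskip
\textbf{Case 1.} \emph{$m=1$ and $o(h)=2$.} Here $h$ inverts cyclic subgroups of $S$ of both orders $(q\pm1)/d$. By (P1), $\pi(q^2-1)\subseteq\{2,p\}$ with $p\geq7$. So $r=3$ and $q\neq9$. But then $s_f=p=s_{2f}$, which is absurd.

\smallskip
\textbf{Case 2.} \emph{$m=1$, $r$ is odd and $h$ is unipotent.} Represent $h$ by $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and let $g=\left(\begin{smallmatrix}1&0\\c/b&1\end{smallmatrix}\right)$ with $c\in\mathbb{F}_q^\times$. Then $[h,g]$ has trace $2+c^2$. Take $c=\mu-\mu^{-1}$, where $\mu\in\mathbb{F}_q\setminus\{0,\pm1\}$ if $p\mid q+1$, and $\mu\in\mathbb{F}_{q^2}$ has order $2(q+1)$ otherwise. The eigenvalues of $[h,g]$ are $\mu^{\pm2}$, so its order divides $q(q-1)$ or $q+1$ respectively. Thus $[h,g]$ is a $p'$-element. The group $\la h,h^g\ra$ has order divisible by $r$ and lies in no Borel subgroup, so its order is even. This contradicts (P2).

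\smallskip
\textbf{Case 3.} \emph{$m=1$ and $h$ is semisimple with $o(h)>2$.} We choose a nontrivial semisimple $p'$-element $y\in S$ which is not conjugate to $h^2$ in $\PGL_2(q)$. If $q$ is odd, take an involution. This is allowed because an element of order $4$ lies in a subgroup $\SSS_4$ of $\PGL_2(q)$, so $o(h)\neq4$ by (P1). If $q$ is even, then one of the tori of order $q\pm1\geq7$ is a $p'$-group, and it meets at least three nontrivial classes.

By Lemma \ref{lem:gow} we may assume that $y=[h,g]$ with $g\in S$. By (P2), $L=\la h,h^g\ra$ is solvable. By \eqref{eq:min}, $L$ is not $\AAA_4$ or $\SSS_4$. So $L$ lies in a Borel subgroup or a torus normalizer of $\PGL_2(q)$. In the first case $h^g$ is congruent to $h^{\pm1}$ modulo the unipotent radical, and in the second $h^g=h^{\pm1}$. Hence $y$ is unipotent or conjugate to $h^2$, a contradiction.

\smallskip
\textbf{Case 4.} \emph{$m>1$ and $a\neq1$ is unipotent.} Then $h$ normalizes the Borel subgroup $B$ containing $a$, and $|\CB_S(h)|=q_1$. If $p\neq r$, then $h$ is an $r$-element by (P5), so $m\geq r$. One of the tori of order $(q\pm1)/d>q_1$ is then a $\sigma'$-group, contrary to (P3).

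So $p=r$. By (P1), $h_r$ centralizes $B/\OB_r(B)$, whence $r\nmid m$. Thus $\la h_r\ra=\la a\ra$, and $h_{r'}$ is a field automorphism of order $m$ by \cite[Proposition 4.9.1]{GLS3}. The $h$-invariant subgroup $Y=\OB^{r'}(\CB_S(h_{r'}))\cong\PSL_2(q_1)$ contains $h_r$, and $[Y,h_r]$ is not an $r$-group. This contradicts (P1).

\smallskip
In the last two cases we use the following fact: if $r$ is odd and $m>1$, then $s_{2f}$ does not divide $m(q_1^2-1)$, and if $m\geq3$, then neither does $s_f$.

\smallskip
\textbf{Case 5.} \emph{$m>1$ and $a=1$.} Now $\la h\ra$ is generated by the field automorphism $F_1$. If $m$ is even, then $F_1$ inverts cyclic subgroups of orders $q_1+1$ and $q_1-1$ of $\SL_2(q_1^2)\leq\hS$, and also one of order $r$. So it inverts an element of order $3$, contrary to (P1). If $m$ is odd, then $r$ is odd by (P5). Moreover, $h$ normalizes tori of $S$ of both orders $(q\pm1)/2$, and acts nontrivially on their subgroups of orders $s_{2f}$ and $s_f$. By (P1), $s_f=p=s_{2f}$, which is absurd.

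\smallskip
\textbf{Case 6.} \emph{$m>1$ and $a\neq1$ is semisimple.} Here $\CB_{\bG}(a)$ is a torus, so $|\CB_S(h)|\leq q_1+1<q$. By (P3), $r\in\sigma$. If $r=2$, then the involution in $\la h\ra$ is a field automorphism. By (P1), $h$ centralizes its fixed subgroup $\PSL_2(q^{1/2})$, which is too large. So $r$ is odd. The number of Borel subgroups normalized by $a$ is $0$ or $2$, and so the same is true of $h$. Since $\pi(h)\subseteq\pi(m(q_1^2-1))$, (P4) gives $p=s_{2f}$. Then $r\mid m$, so $m\geq3$, and (P4) also gives $p=s_f$. This is again absurd.
\end{proof}

\begin{lem}\label{lem:parabolic}
The element $h$ normalizes a proper parabolic subgroup of $S$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:BT}, $h$ normalizes no nontrivial $r$-subgroup of $S$. In particular, $\CB_S(h)$ is an $r'$-group.

Assume that $o(h)$ and $r$ are odd. Since $2\notin\sigma\cup\{r\}$, (P4) shows that \eqref{eq:exc} holds. So $S$ is $\PSU_4(3)$, $\Omega_7(3)$ or $\mathrm{G}_2(3)$, and $h$ is an element of $S$ of order $5$, $7$ or $13$. By \cite{ATLAS}, $z|\CB_S(h)|$ is at most $63$, $360$ or $39$ respectively, while $|S|_2$ is $128$, $512$ or $64$. This contradicts (P3).

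Assume that $o(h)$ is odd and $r=2$. Then $a$ is semisimple, so $\CB_{\bG}(a)$ is connected and reductive \cite[Section 8]{Steinberg}. Its group of $F_1$-fixed points has odd order, so it is a torus. Let $n$ be the rank of $\bG$ and let $n^+$ be the number of positive roots. Either $n^+\geq2n$, or $\bG=\SL_3$ and $q\geq4$. Hence
\[|\CB_{\hS}(h)|\leq(q+1)^n<q^{n^+}=|S|_2,\]
where $q$ is to be replaced by $\sqrt q$ for the Suzuki and Ree groups. This contradicts (P3).

Finally, assume that $\la h\ra$ contains an involution $t$, so that $p\geq7$. Put $C=\CB_S(t)$; then $\OB_r(C)=1$. The possibilities for $C$ are given in \cite[Table 4.5.1, Propositions 4.9.1 and 4.9.2]{GLS3}. If $C$ is nonsolvable, then the last term of its derived series is a central product of quasisimple groups of order divisible by $r$. By (P1) it lies in $\CB_S(h)$, a contradiction. So $C$ is solvable. As $S\neq\PSL_2(q)$, this happens only when $S$ is one of
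\[\PSL_3(4),\ \PSL_3(3),\ \PSU_3(3),\ \mathrm{PSp}_4(3),\ \PSL_4(3),\ \PSU_4(3),\ \mathrm{G}_2(3),\ \Omega_7(3),\ \mathrm{P}\Omega_8^+(3),\]
and then $C$ and $\Out(S)$ are $\{2,3\}$-groups. Thus $\pi(h)\subseteq\{2,3\}$, and (P4) gives $\pi(S)\subseteq\{2,3,p\}$. This leaves $\PSL_3(3)$ and $\PSU_3(3)$. In these groups $h_3\in\CB_S(h)$, so $h$ is a $2$-element and $\CB_S(h)$ is a $2$-group. By \cite{ATLAS}, $|\CB_S(h)|\leq16<|S|_3$, contrary to (P3).
\end{proof}

\begin{lem}\label{lem:borel}
The element $h$ normalizes a Borel subgroup of $S$, and $\la h\ra$ is transitive on the nodes of the diagram of the building of $S$.
\end{lem}

\begin{proof}
Let $P$ be any $h$-invariant proper parabolic subgroup. Put $Y=\OB^{r'}(P/\OB_r(P))$ and $\overline Y=Y/\ZB(Y)$. Then $\overline Y$ is a direct product of groups of Lie type with trivial center. Its solvable radical is a direct product of copies of $\SSS_3$, $3^2{:}\mathrm{Q}_8$ and $5{:}4$ if $r=2$, is a direct product of copies of $\AAA_4$ if $r=3$, and is trivial otherwise. By (P1) and (P5), $[\overline Y,h]$ is a solvable normal subgroup of $\overline Y$, which is a $\{2,p\}$-group with $p\geq7$ if $r=2$ and has odd order if $r=3$. So $[\overline Y,h]=1$, and $h$ normalizes every Borel subgroup contained in $P$.

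By Lemma \ref{lem:parabolic}, $h$ therefore fixes a chamber of the building. Suppose that $\la h\ra$ has more than one orbit on the nodes. Then any chamber adjacent to an $h$-fixed chamber lies with it in an $h$-invariant proper parabolic subgroup, and so is fixed too. By connectedness $h$ fixes all chambers, which forces $h=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:almost-simple}}]
Let $B$ be an $h$-invariant Borel subgroup and put $U=\OB_r(B)$. By the preceding lemmas, either $S$ is ${}^2\mathrm{B}_2(q)$, ${}^2\mathrm{G}_2(q)$ or $\PSU_3(q)$, or else $S$ is $\PSL_3(q)$, $\Sp_4(2^f)$ or $\mathrm{G}_2(3^f)$ and $h$ interchanges the two nodes. The group $\mathrm{G}_2(3^f)$ is excluded by (P5).

\smallskip
(a) Let $S={}^2\mathrm{B}_2(q)$. By (P5), $h$ is an element of $S$ of order $2$ or $4$. It lies in a subgroup ${}^2\mathrm{B}_2(2)\cong5{:}4$, contrary to (P1).

\smallskip
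(b) Let $S=\Sp_4(q)$ with $q\geq4$ even. Then $h$ is a $2$-element, $m$ is even and $a\in\bG^{F_1}\cong{}^2\mathrm{B}_2(q_1^2)$. If $a\neq1$, then its centralizer in $\bG^{F_1}$ is a $2$-group, so $|\CB_S(h)|\leq q_1^4\leq q^2$. One of the tori of orders $q^2+1$ and $(q+1)^2$ is a $\sigma'$-group, contrary to (P3). If $a=1$, then $F=F_1^m$, and by the Lang--Steinberg theorem we may take $F_1$ to be a power of the standard exceptional isogeny. So $h$ normalizes a subgroup $\Sp_4(2)'\cong\AAA_6$. It does not centralize this subgroup, since $3\nmid|\bG^{F_1}|$. This contradicts (P1).

\smallskip
(c) Let $S={}^2\mathrm{G}_2(q)$ with $q\geq27$, so that $E=S$ and $h$ has odd order. We use the description of $S$ in \cite{Ward}. If $h$ centralized an involution $t\in S$, then it would centralize $\CB_S(t)'\cong\PSL_2(q)$ by (P1), forcing $h\in\la t\ra$. So $|\CB_S(h)|$ is odd. Two distinct Borel subgroups meet in a cyclic group of even order $q-1$, so $B$ is the only one normalized by $h$. Thus $\CB_S(h)\leq B$. An element of $B$ of prime order greater than $3$ lies in exactly one other Borel subgroup, so $\CB_S(h)\leq U$. In particular, $\pi(h)\subseteq\pi(3m)$.

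If $m>1$, then $m\geq3$ and $\CB_S(h)$ is a $3$-subgroup of ${}^2\mathrm{G}_2(q_1)$, so $|\CB_S(h)|\leq q_1^3\leq q$. If $m=1$, then $h\in U$. The elements of order $3$ whose centralizers have odd order form one class, which meets a subgroup $\PSL_2(8)$. So (P1) gives $o(h)=9$, and then $|\CB_S(h)|=3q$.

Let $y\neq1$ lie in a torus of order $q\pm\sqrt{3q}+1$. This torus is $\CB_S(y)$, and every nontrivial irreducible character of $S$ has degree at least $q^2-q+1$. By Lemma \ref{lem:count},
\[|\Phi(y)-1|\leq\frac{3q\,(q+\sqrt{3q}+1)^{1/2}}{q^2-q+1}<1,\]
so $y$ is conjugate to some $[h,g]$. The orders of the two tori are coprime and have product $q^2-q+1$. By (P2), $\pi(q^2-q+1)\subseteq\sigma$. As $s_{6f}\nmid3m$, we get $p=s_{6f}$. Then $h$ is a $3$-element by (P5), so both tori are $p$-groups, a contradiction.

\smallskip
(d) Let $S=\PSL_3^\epsilon(q)$ with $q\geq3$, where $\epsilon=1$ in the linear case and $\epsilon=-1$ in the unitary case. Then $\bG=\SL_3$. The group $A$ stabilizes the Borel subgroup $\bB$ of $\bG$ corresponding to $B$, and some element of $A$ interchanges the two simple roots. Let $\bU$ be the unipotent radical of $\bB$.

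We first show that \emph{$A$ stabilizes no subgroup $\bY$ of $\bG$ conjugate to the standard $\SL_2$ or, for $r$ odd, to $\SO_3$.} Suppose that it does. The group $Y=\OB^{r'}(\bY^F)$ embeds in $S$, and $h$ centralizes it by (P1). (For $q=3$, use that $h$ has odd order and $\OB_{2'}(Y)=1$.) So $Y\leq\bY^{F_1}$, which forces $m=1$. Thus $\la a\ra=\la h\ra$, and $a$ centralizes $\bY$.

If $a$ is inner, then $\epsilon=-1$, and $a$ is represented by $\operatorname{diag}(1,1,\lambda)$, with $\lambda\neq1$, in an orthonormal basis. The subgroup $\SL_2$ on the last two coordinates is then $A$-invariant and is not centralized by $a$, contrary to what we have just seen. If $a$ is outer, then $q\geq4$ by (P5). Choose $c\in\bY^F$ with eigenvalues $\mu,1,\mu^{-1}$, where $\mu$ has order $q-\epsilon\geq3$. Then $\bT=\CB_{\bG}(c)$ is an $A$-invariant maximal torus with $\NB_{\bG}(\bT)^F/\bT^F\cong\SSS_3$. The automorphism $a$ acts on $\bT$ as $-w$ for some $w$ in the Weyl group, and $w$ is a transposition because $a$ fixes $c$. So $h_2$ inverts a section of order $3$ of $\NB_{\bG}(\bT)^F/\ZB(\hS)$, contrary to (P1). This proves the claim.

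We now apply the claim three times.

First, $\la a\ra$ contains no outer involution, since the centralizer in $\bG$ of such an involution is $\SO_3$ if $r$ is odd and $\SL_2$ if $r=2$.

Secondly, $\la a\ra$ contains no inner semisimple element $b\neq1$. Otherwise let $\lambda_1,\lambda_2,\lambda_3$ be the diagonal entries of an element of $\bB$ inducing $b$. Since $A$ centralizes $b$ and interchanges the simple roots, $\lambda_2\notin\{\lambda_1,\lambda_3\}$. Let $\bY$ be the subgroup $\SL_2$ which fixes the $\lambda_2$-eigenspace and acts on the sum of the other eigenspaces. It is generated by the highest and lowest root subgroups for any maximal torus of $\bB$ centralized by $b$, so it is $A$-invariant, a contradiction. It follows that $a$ is an $r$-element.

Thirdly, $a$ is not trivial, not a transvection, and not a regular unipotent element with $r$ odd. Indeed, each such element of $\bG^{F_1}$ lies in an $F_1$-stable $\SL_2$ or $\SO_3$, which is then $A$-invariant.

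Therefore $r=2$, $h$ is a $2$-element, $p\geq7$, and $a$ is either regular unipotent or outer with $a^2\neq1$. In the first case $|\CB_S(h)|=q_1^2$. In the second, write $u(\alpha,\beta,\gamma)\in\bU$ for the matrix with superdiagonal $\alpha,\beta$ and corner entry $\gamma$. After conjugating in $\bB$ we have $a=\tau u(\alpha_0,\beta_0,\gamma_0)$, where $\tau$ is the graph involution and
\[u(\alpha,\beta,\gamma)^\tau=u(\beta,\alpha,\gamma+\alpha\beta).\]
Put $\delta=\alpha_0+\beta_0$. Then $a^2=u(\delta,\delta,\beta_0\delta)$, so $\delta\neq0$, $a^2$ is regular unipotent and $\CB_S(h)\leq U$. Moreover, $a$ fixes $u(\alpha,\beta,\gamma)$ only if $\alpha=\beta\in\{0,\delta\}$. Hence $|\CB_S(h)|\leq2q\leq q^2/2$ in the second case.

Let $d=\gcd(3,q-\epsilon)$. The torus normalizers of $S$ contain subgroups of the odd orders
\[3(q-\epsilon)^2/d\quad\text{and}\quad3(q^2+\epsilon q+1)/d,\]
and at least one of these is a $\sigma'$-group. Both orders exceed $q^2/2$, and both exceed $q^2$ if $d=1$. As $z=1$, (P3) forces $a$ to be regular unipotent, $m=1$ and $d=3$. Then $h\in S$, so $S=\PSU_3(2^f)$ with $f$ odd. The regular unipotent elements form a single $\mathrm{PGU}_3(q)$-class, so $h$ lies in a subgroup $\PSU_3(2)\cong3^2{:}\mathrm{Q}_8$. This contradicts (P1) and proves the theorem.
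\end{proof}

\section{Singular commutators}\label{sec5}

We can now prove the remaining results of the introduction.

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
The last sentence of the theorem follows from the displayed assertion and Burnside's $p^aq^b$-theorem. Let $(G,x)$ be a counterexample to that assertion with $|G|$ minimal. Put $H=G/\RB(G)$ and let $h$ be the image of $x$. By Lemma \ref{lem:solvable}, $h\neq1$, so $H$ is nonsolvable. Condition \eqref{star} passes to subgroups containing $x$, so minimality shows that \eqref{eq:min} holds for $h$, and hence for its conjugates. By Theorem \ref{th:lift} and \eqref{star},
\begin{equation}\label{eq:nogen}
\la h,h^g\ra\neq H\quad\text{whenever $(h,g)$ is liftable in $H$.}
\end{equation}

Since $\RB(H)=1$, some minimal normal subgroup $N=S_1\times\dots\times S_n$ of $H$ is not centralized by $h$; here the $S_i$ are nonabelian simple groups. Then $h\notin\RB(N\la h\ra)$, so $H=N\la h\ra$ by \eqref{eq:min}. The normal subgroup $\CB_H(N)$ embeds in $H/N$, so it is cyclic and therefore trivial.

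Suppose that $n>1$. We adapt the argument on components in \cite[Lemma 2.5]{TV}. Let $\ell$ be a prime dividing $n$. As $\la h\ra$ permutes the $S_i$ transitively, both $h$ and $h_\ell$ move $S_1$. Choose $g\in S_1$ of prime order $s\notin\{p,\ell\}$. By Lemma \ref{lem:easy} and \eqref{eq:nogen}, $L=\la h,h^g\ra$ is proper. So $h_\ell$ and $h_\ell^g$ lie in $\OB_{\{p,\ell\}}(L)$. However, $[h_\ell,g]=(g^{-1})^{h_\ell}g$ has order $s$, a contradiction.

Thus $H$ is almost simple, and Theorem \ref{th:almost-simple} contradicts \eqref{eq:nogen}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:GR}}]
Elements of $\OB_p(G)$ satisfy \eqref{star}, and for odd $p$ the converse is part of Theorem \ref{th:main}. Let $p=2$. By the Baer--Suzuki theorem, an involution $x\notin\OB_2(G)$ inverts some $g\neq1$ of odd order. Then $[x,g]=g^2$ violates \eqref{star}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:central}}]
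Put $w=x_{p'}$. If $w^g\neq w$ commutes with $w$, then $[w,g]$ is a nontrivial $p'$-element. This is impossible if $x$ is central modulo $\OB_p(G)$, in which case \eqref{star} also holds. It is equally impossible if \eqref{star} holds and $w\in\{1,x\}$. It remains to show that the two conditions are sufficient.

By Theorem \ref{th:main}, $x_p\in\OB_p(G)$ and $w$ lies in the solvable normal subgroup $N=\prod_\ell\OB_{\{p,\ell\}}(G)$. Let $D$ be a Hall $p'$-subgroup of $N$ containing $w$. For $\ell\neq p$, the group $D\cap\OB_{\{p,\ell\}}(G)$ is a normal Sylow $\ell$-subgroup of $D$, so $D$ is nilpotent. The condition on $w$ makes $\CB_D(w)$ self-normalizing in $D$. Hence $w\in\ZB(D)$.

In $\overline G=G/\OB_p(G)$, the group $\FB(\overline N)$ is a $p'$-group, so it lies in $\overline D$. Therefore $\overline w\in\CB_{\overline N}(\FB(\overline N))=\ZB(\FB(\overline N))$. Let $D_0$ be the subgroup of $D$ that maps onto $\ZB(\FB(\overline N))$. It is abelian and contains $w$, so $\NB_G(D_0)$ centralizes $w$. By the Frattini argument, $G=\OB_p(G)\NB_G(D_0)$. Thus $\overline x=\overline w$ is central in $\overline G$.
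\end{proof}

All the examples for Theorem \ref{th:sharp} come from one construction.

\begin{lem}\label{lem:construction}
Let $p$ be any prime, let $H$ be a finite group and let $h\in H$. Suppose that $[h,k]$ is trivial or $p$-singular for every $k\in H$ with $k\in\la h,h^k\ra$. Let $V$ be the permutation module over $\mathbb{F}_p$ on the right cosets of $\la h\ra$, and let $v$ be the basis vector of the coset $\la h\ra$. Then $G=V\rtimes H$ and $x=vh$ satisfy \eqref{star}.
\end{lem}

\begin{proof}
Let $g\in kV$ with $k\in H$, and put $L=\la h,h^k\ra$. If $[h,k]$ is trivial or $p$-singular, then so is $[x,g]$. We may therefore assume that $k\notin L$. Let $\lambda:V\to\mathbb{F}_p$ be the sum of the coefficients of the cosets contained in $L$. This map is $L$-invariant, so it extends to a homomorphism $VL\to\mathbb{F}_p$ which vanishes on $L$. We have $\lambda(x)=1$ and $\lambda(x^g)=\lambda(v^k)=0$. Hence $\lambda([x,g])\neq0$, and $[x,g]$ is $p$-singular.
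\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:sharp}}]
In each case we verify the hypothesis of Lemma \ref{lem:construction}. Let $k\in L=\la h,h^k\ra$ with $[h,k]\neq1$. Then $L'$ is the normal closure of $[h,k]$ in $L$, and $L=L'\la h\ra$.

(i) Here $L\leq\la h^H\ra$ is solvable. Let $L'/N$ be a chief factor of $L$, say an $s$-group. It is not centralized by $h$, since $L/N$ is nonabelian. So $h$ acts on it irreducibly and nontrivially, and some $h_\ell$ with $\ell\neq s$ acts nontrivially. As $h_\ell\in\OB_{\{p,\ell\}}(L)$, we get $s=p$. Since $[h,k]\in L'\setminus N$, this commutator is $p$-singular.

(ii) For $p=2$, let $h$ be a transvection in $H=\Sp_4(3)$. Two noncommuting transvections generate $\SL_2(3)$, so $[h,k]\in L'\cong\mathrm{Q}_8$.

For $p=3$ and $p=5$ we take $h$ to be an involution. Then $L$ is dihedral with $L/L'$ cyclic, so $[h,k]=hh^k$ has odd order. For $p=3$, let $h$ be a transposition in $H=\SSS_5$; then this order is $3$. For $p=5$, let $h$ be an involution of $H=\PGL_2(9)$ outside $\PSL_2(9)$. It fixes no point of the projective line, so it inverts no element of order $3$. Hence $[h,k]$ has order $5$.

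In all three cases $\la x^G\ra$ maps onto the nonsolvable group $\la h^H\ra$.
\end{proof}

\end{document}
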